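# On the Unbounded Slowing Down of Spin Glass Correlation Length Growth: rigorous bounds on the aging rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments and simulations indicate that the aging rate of a spin glass increases with the correlation length $\xi$, but they cannot tell whether it stays bounded. We prove upper bounds on $\xi$, at every waiting time $t$ and temperature $T$, for nearest-neighbor Edwards-Anderson models with unbounded couplings. On the hypercubic and fcc lattices, $\xi$ is bounded by a function of $T\ln t$ alone, so the activation barrier diverges with $\xi$. The bounds are explicit on the fcc lattice, and for integer couplings on the hypercubic lattice. Exponential tails give $\xi\le Ct^{CT}$, stretched-exponential tails make the aging rate diverge, and power-law tails limit $\xi$ to a power of $T\ln t$. An arbitrarily small admixture of broadly distributed bonds makes the aging rate of the three-dimensional $\pm J$ model diverge. The pure $\pm J$ model remains open.

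## I. Introduction.

A spin glass quenched below its critical temperature $T_c$ develops order over a slowly growing length $\xi$. The dependence of $\xi$ on the waiting time $t$ is summarized by the aging rate

$$z_c=\frac{T}{T_c}\frac{d\ln t}{d\ln\xi}.\tag{1}$$

A constant $z_c$ describes the power laws found in early simulations [1]. The droplet theory predicts instead $\xi\sim(T\ln t)^{1/\Psi}$ [2,3], for which $z_c$ diverges.

The Janus collaboration obtained $z_c=6.69(6)$ at $T_c$ and a scale-dependent rate below it [4]. CuMn films gave $z_c=9.62$ [5]. In a CuMn single crystal, with $\xi$ between 180 and 238 Mn spacings, Zhai et al. measured $z_c=12.37\pm1.07$ and concluded that growth slows down as $\xi$ increases [6]. They matched this value to the simulations with an extrapolation built on the convergent ansatz of Ref. [4], in which $z_c$ has a finite limit. Later experiments reached about 390 spacings [7]; see Ref. [8] for a review.

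Such data cannot decide the behavior at large $\xi$, and rigorous theory has offered little help. The known inequalities between length and time scales [9,10] concern equilibrium. To our knowledge, the only rigorous upper bound on the low-temperature growth of $\xi$ in three dimensions is the finite speed of propagation, which allows ballistic growth.

Here we prove activated bounds on $\xi$ for a large class of short-range spin glasses. For sufficiently broad coupling distributions, they show that the slowing down reported in Ref. [6] continues without limit. No scaling hypothesis or picture of the spin-glass phase is assumed.

The mechanism is a dynamical version of the Imry-Ma argument [11]. A strong bond freezes its two spins in an orientation set by the initial condition, so different replicas feel different random fields. Frozen clusters are familiar from zero-temperature dynamics [12], and frozen pairs have been discussed as sources of random fields in dipolar glasses [13]. We also use Chatterjee's observation that gauge symmetry forces correlations to be carried by paths of bonds [14]. The difficulty is that these paths might avoid the rare frozen spins. We overcome it by transporting a frozen cluster through changes of the couplings that the dynamics cannot detect. This step borrows from kinetically constrained models [15] and bootstrap percolation [16].

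Section II states the results. Section III shows how hidden bonds destroy correlations, and Sect. IV shows how to hide a given bond. We conclude in Sect. V. The appendices contain the estimates.

## II. Model and results.

Ising spins occupy either $\mathbb Z^d$ with $d\ge2$, or the fcc lattice ($d=3$), which is the host lattice of CuMn. Bonds have unit length, and $D$ is the coordination number. The Hamiltonian is $-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y$.

The couplings are independent, with a common law $p$. This is either a density on $\mathbb R$ (*continuous couplings*) or a mass function on $\mathbb Z$ (*integer couplings*). We assume that $p$ is even, bounded, and bounded away from zero on each bounded subset of its domain.

The initial spins $s_x$ are independent and uniform. Each site is updated at the rings of a rate-one Poisson clock. Each ring carries an independent threshold $\zeta$, and the spin flips if

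$$\sigma_x\sum_yJ_{xy}\sigma_y<\zeta .$$

We allow heat-bath dynamics, $\Pr(\zeta>u)=1/(1+e^{2u/T})$, and Metropolis dynamics, $\Pr(\zeta>u)=\min(1,e^{-2u/T})$. The rings and thresholds form the *noise*.

The overlap correlation function and the lattice version of the length $\xi_{12}$ of Ref. [4] are

$$C_4(x,t)=\overline{\langle\sigma_0(t)\sigma_x(t)\rangle^2},\qquad
\xi=\frac{\sum_{r\ge1}r^2C_4(r\mathbf a,t)}{\sum_{r\ge1}r\,C_4(r\mathbf a,t)}.\tag{2}$$

Brackets average over the noise and initial spins, the overline averages over the couplings, and $\mathbf a$ is a bond vector.

Fix any $T_0>0$. For $0<T\le T_0$ and $t\ge1$, set

$$\Delta=1+T\ln t.$$

The positive constants $c,C$ may change from line to line. They depend only on the lattice, $p$ and $T_0$. We single out two classes of tails:

$$ce^{-C|J|^\kappa}\le p(J)\le Ce^{-c|J|^\kappa},\qquad\kappa>0,\tag{3}$$

$$c(1+|J|)^{-\alpha}\le p(J)\le C(1+|J|)^{-\alpha},\qquad\alpha>1.\tag{4}$$

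**Theorem.** *There is a finite nondecreasing function $L\ge1$, depending only on the lattice, $p$ and $T_0$, such that*

$$C_4(x,t)\le Ce^{-|x|/L(\Delta)},\qquad \xi\le CL(\Delta)\ln[2L(\Delta)].\tag{5}$$

*If the lattice is fcc, or the couplings are integer, one may take $L=\exp(C\Delta^\kappa)$ under (3) and $L=C\Delta^C$ under (4).*

The first statement implies $t\ge e^{\mathcal B(\xi)/T}$, with a temperature-independent barrier $\mathcal B(\xi)$ that tends to infinity with $\xi$. It applies, in particular, to the Gaussian model on the simple cubic lattice.

The second statement bounds the averaged aging rate $\bar z_c=(T/T_c)\ln t/\ln\xi$, where $T_c$ serves only as a unit of temperature:

| Tails | Upper bound on $\xi$ | Lower bound on $\bar z_c$ at large $\xi$ |
|---|---|---|
| Gaussian, $\kappa=2$ | $\exp(C\Delta^2)$ | $c/\sqrt{\ln\xi}$ |
| Exponential, $\kappa=1$ | $Ct^{CT}$ | $c$ |
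| Stretched exponential, $\kappa<1$ | $\exp(C\Delta^\kappa)$ | $c(\ln\xi)^{1/\kappa-1}$ |
| Power law | $C\Delta^{1/\Psi}$, for some $\Psi>0$ | $c\,\xi^\Psi/\ln\xi$ |

In the last two rows, $\xi$ grows more slowly than any power of $t$. If $\xi$ increases to infinity, the local rate (1) is then unbounded, because a bounded rate would integrate to $\ln t=O(\ln\xi)$.

For example, take the cubic $\pm1$ model and replace a fraction $\eta$ of its couplings by integers drawn with probability proportional to $e^{-\sqrt{|J|}}$. All moments remain finite. Yet, for every $\eta>0$,

$$1+T\ln t\ \ge\ c_\eta(\ln\xi)^2 .\tag{6}$$

## III. Hidden bonds and the decay of correlations.

*Gauge symmetry.* Fix $x\ne0$, $t$ and the noise. Then $F(J,s)=\sigma_0(t)\sigma_x(t)$ depends on finitely many couplings and initial spins (Appendix A). Let $f(J)$ be its average over $s$. Jensen's inequality gives $C_4\le\mathbb E f^2$, where $\mathbb E$ averages over couplings and noise.

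Write $J_e=\epsilon_e|J_e|$ with independent uniform signs, and expand over finite sets of bonds:

$$f=\sum_Sf_S(|J|)\prod_{e\in S}\epsilon_e,\qquad C_4(x,t)\le\mathbb E\sum_Sf_S^2.\tag{7}$$

The gauge transformation $J_{yz}\to g_yJ_{yz}g_z$, $s_y\to g_ys_y$, with $g_y=\pm1$, preserves every flip decision. It therefore multiplies $f$ by $g_0g_x$. Hence $f_S=0$ unless the sites of odd degree in $S$ are exactly $0$ and $x$. As in Ref. [14], every contributing $S$ contains a path from $0$ to $x$.

*Links.* Let $\zeta(z)$ be the largest threshold at $z$ up to time $t$, or $-\infty$ if there is none. Call $z$ *$A$-quiet* if $\zeta(z)\le A$. Then

$$\Pr(z\text{ is not $A$-quiet})\le te^{-2A/T}.\tag{8}$$

A finite set $Z$ with signs $\tau\in\{\pm1\}^Z$ is *locked* for $J$ if

$$\tau_z\sum_{y\in Z}J_{zy}\tau_y-\sum_{y\notin Z}|J_{zy}|\ge\zeta(z)\qquad\text{for all }z\in Z.\tag{9}$$

If $s=\tau$ on $Z$, no spin of $Z$ can be the first to flip, so none flips up to time $t$.

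Two coupling configurations $J,J'$ are *linked through $(Z,\tau)$* in either of the following cases.

1. $(Z,\tau)$ is locked for both, they agree on all bonds not touching $Z$, and $\sum_{z\in Z}(J_{yz}-J'_{yz})\tau_z=0$ for every $y\notin Z$.
2. $Z$ consists of the ends of an *isolated* bond, meaning that all adjacent couplings vanish, and $J,J'$ differ only on that bond.

Suppose that $s=\tau$ on $Z$. In both cases the spins outside $Z$ feel the same fields under $J$ and $J'$, and so follow the same trajectories. Thus, when $0,x\notin Z$,

$$F(J,s)=F(J',s)\quad\text{whenever }s=\tau\text{ on }Z.\tag{10}$$

*Erasable bonds.* Fix a positive integer $M$, and put

$$\Lambda=(D+1)M,\qquad W=\frac{\sup p}{\inf\{p(J):|J|\le M+2\Lambda\}}.$$

A *block* $B$ is a finite set of sites, with internal bonds $E(B)$. It is *calm* if its sites are $M$-quiet and all bonds touching it have $|J|\le M$.

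We equip each block with an integer $b$ and a set $\mathcal M$ of *patterns* $m:E(B)\to\{0,\pm1,\pm2\}$. Each pattern has at most $b$ nonzero entries, and $0\in\mathcal M$. Let $J^e$ denote $J$ with the sign of $J_e$ reversed.

A bond $e\in E(B)$ is *erasable in $B$* if $B$ is calm and, whatever the signs of the couplings, a chain of links joins $J$ to $J^e$ with these properties:

- each link has $Z\subset B$ and $|Z|\le b$;
- each configuration in the chain is $J+\Lambda m$ or $J^e+\Lambda m$, with $m\in\mathcal M$.

Erasability depends only on the noise in $B$ and the magnitudes of the couplings touching $B$.

Consider a family of disjoint congruent blocks, equipped in the same way, and discard those containing $0$ or $x$. Let $N(S)$ count the blocks in which $S$ contains an erasable bond. Appendix B proves

$$\mathbb E\sum_S(1+\gamma)^{N(S)}f_S^2\le1,\qquad
\gamma^{-1}=4|E(B)|\,|\mathcal M|^2(2W)^b.\tag{11}$$

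Each such block therefore damps the weight of $S$ by a fixed factor.

*From blocks to distances.* Set $K=(\Delta+T_0)/2$. By (8), a site is $K$-quiet with probability at least $1/2$. A bond $e$ is a *frozen dimer* if each of its ends $z$ is $K$-quiet and satisfies

$$|J_e|\ge K+\sum_{e'\ni z,\ e'\ne e}|J_{e'}|.$$

Two frozen dimers cannot share a site.

Divide space into cubic cells of side $\ell\ge1$. Take $k$ families of blocks as above, of diameter at most $C\ell$, with $k$ and $C$ fixed by the lattice. A cell is *good* if every bond with an end in it, other than the frozen dimers, is erasable in some block.

Appendix C gives a constant $\delta>0$, fixed by the lattice, such that

$$\Pr(\text{cell not good})\le\delta\ \text{ for all cells}
\quad\Longrightarrow\quad C_4(x,t)\le Ce^{-c\gamma|x|/\ell}.\tag{12}$$

It remains to construct good cells.

## IV. Moving a frozen cluster.

We work in a calm block. Suppose that a pattern $m$ satisfies

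$$\tau_z\sum_{y\in Z}m_{zy}\tau_y-\sum_{y\notin Z}|m_{zy}|\ge1\qquad\text{for all }z\in Z.\tag{13}$$

Then $(Z,\tau)$ is locked for $J+\Lambda m$, since the left side of (9) is at least $\Lambda-DM=M$. This holds whatever the signs of $J$.

A *frame on $Z$* is a pattern whose nonzero bonds form a forest touching exactly the sites of $Z$. Some $\tau$ satisfies all these bonds, in the sense that $m_{yz}\tau_y\tau_z>0$, and it can be reversed independently on each tree. Any such $\tau$ obeys (13). We use four moves, each made of links.

**Seeding.** A *seed* is a frozen dimer or an isolated bond. On a frozen dimer $e$, adding $2\Lambda\,\mathrm{sign}J_e$ is a link of the first kind. On an isolated bond, adding $2\Lambda$ is a link of the second kind. Seeds that share no site can be treated one after another. This produces a frame on their union.

**Reshaping.** Two frames on $Z$ satisfied by the same $\tau$ give linked configurations. We may therefore change the forest and the magnitudes of a frame at will, letting $\tau$ dictate the new signs.

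**Adding or releasing a site.** Suppose that every site of $Z$ has a neighbor in $Z$. Let $w\notin Z$ have neighbors $u,v\in Z$ that belong to disjoint bonds $uu'$ and $vv'$ inside $Z$. Then every frame on $Z$ can be turned into some frame on $Z\cup\{w\}$, and conversely.

To see this, start from $uu'$ and $vv'$, and attach uncovered sites of $Z$ to covered ones, one at a time. Use spanning trees for any components of $Z$ left over. The resulting forest covers $Z$, with $u$ and $v$ in different trees.

Let $m$ have entries $\pm2$ on this forest. Let $m^+$ have, in addition, entries $\pm1$ on $wu$ and $wv$. Then $m^+$ is a frame on $Z\cup\{w\}$. Whatever the signs, we can satisfy $m$ by some $\tau$ on $Z$, and reverse the tree of $v$ if necessary, so that

$$m^+_{wu}\tau_u+m^+_{wv}\tau_v=0.$$

Both patterns obey (13) on $Z$, and they exert the same fields outside $Z$. Hence $J+\Lambda m$ and $J+\Lambda m^+$ are linked. Reshaping turns any frame on $Z$ into such an $m$, and any frame on $Z\cup\{w\}$ into such an $m^+$.

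**Reversing a bond.** If $m$ is a frame on a set containing both ends of $e$, then $J+\Lambda m$ and $J^e+\Lambda m$ are linked.

Now suppose that seeding and moving a frame can bring it over a bond $e$ that is not a frozen dimer. We reverse $e$ and retrace all earlier moves with $J^e$ in place of $J$. The frame moves remain valid, since they hold for all signs of $J$. The seeding can be undone because no frozen dimer has changed sign. We end at $J^e$. Thus $e$ is erasable, provided that $b$ and $\mathcal M$ accommodate the sets and patterns used.

On the fcc lattice, a frame of at most five sites can travel any distance along a strip of triangles (Appendix D). On the hypercubic lattice, a frame grows layer by layer with the help of further seeds (Appendix E). These constructions verify the hypothesis of (12) and give the first bound in (5). Appendix A deduces the second.

The constructions use $\Delta$ only through $\Delta\ge1+T\ln t$. We may therefore round $\Delta$ up to an integer and take a running maximum, which makes $L$ nondecreasing.

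## V. Conclusions.

Reference [6] inferred a slowing down from an aging rate measured over a finite range of lengths. We have proved that, in three-dimensional spin glasses with suitably broad couplings, the aging rate exceeds every bound if $\xi$ keeps growing. For power-law tails, the droplet form $(T\ln t)^{1/\Psi}$ holds as an upper bound. For every distribution considered, including the Gaussian, the barrier diverges with $\xi$. Equation (6) also shows that a finite limiting rate in the $\pm J$ model, if there is one, does not survive an arbitrarily small admixture of other bonds.

The results have definite limits. They are upper bounds on the microscopic length (2), and they do not show that $z_c$ is monotonic. The constants are far too crude to predict the value measured in CuMn, where rare strong bonds need not be the dominant obstacle. Bounded couplings, including the pure $\pm J$ model, are not covered. For Gaussian couplings, whether the aging rate itself diverges remains open.

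## Appendix A: The speed of propagation and the integral estimator

Consider chains of $n$ rings at successively neighboring sites, starting at the origin and going backward in time from $t$. Their expected number is at most $(Dt)^n/n!$. If there is no such chain, $\sigma_0(t)$ depends only on variables within distance $n-1$. Thus the dynamics is well defined, and $F$ almost surely depends on finitely many variables.

Take $n=\lceil|x|/2\rceil$. If no such chain starts at $0$ or $x$, the two spins depend on disjoint sets of initial spins. Each is odd in $s$, so $f=0$. Therefore

$$C_4(x,t)\le\min\{1,\,2(Dt)^n/n!\}\le Ce^{-c|x|/t}.\tag{A1}$$

Next we bound the denominator in (2). With probability at least $c$, a given $|J_e|$ exceeds the sum of the other magnitudes at each of its ends by $T_0$. An update at either end then breaks a satisfied bond with probability at most $e^{-2}$. It repairs an unsatisfied bond with probability at least $1-e^{-2}$. The probability $u(t)$ that $e$ is satisfied obeys

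$$u'\ge2(1-e^{-2}-u),\qquad u(0)=1/2.$$

Hence $u>0.8$ for $t\ge1$, and $C_4(\mathbf a,t)\ge c$.

Splitting the numerator of (2) at $R$, the first bound in (5) gives

$$\xi\le R+C\sum_{r>R}r^2e^{-r/L}.$$

The choice $R=CL\ln(2L)$ proves the second bound.

## Appendix B: The block inequality

Fix the noise and all variables except the couplings on $E(B)$ and the initial spins in $B$. Let $\|\cdot\|$ be the $L^2$ norm over these block variables. Call a bounded function $\phi(J,s)$ *admissible* if it satisfies (10) for all links with $Z\subset B$ that change only couplings in $E(B)$. The function $F$ is admissible when $0,x\notin B$.

Let $P$ average over the initial spins in $B$, and put $V(J)=P(\phi-P\phi)^2$. For linked $J,J'$, the conditional means of $\phi$ given $s|_Z=\tau$ coincide. This condition has probability at least $2^{-b}$, so

$$|P\phi(J)-P\phi(J')|\le2^{b/2}\Big[\sqrt{V(J)}+\sqrt{V(J')}\Big].$$

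Define $\partial_e\chi(J)=[\chi(J)-\chi(J^e)]/2$, and let $1_e$ indicate that $e$ is erasable. After loops are removed from a chain, each configuration belongs to at most two links. Thus

$$1_e|\partial_eP\phi|\le2^{b/2}\,1_e\sum_{m\in\mathcal M}\Big[\sqrt{V(J+\Lambda m)}+\sqrt{V(J^e+\Lambda m)}\Big].\tag{B1}$$

Translation by $\Lambda m$ preserves Lebesgue measure and counting measure. It moves at most $b$ couplings, and in a calm block these remain within $[-M-2\Lambda,M+2\Lambda]$. A change of variables gives

$$\Big\|1_e\sqrt{V(J+\Lambda m)}\Big\|^2\le W^b\|\phi-P\phi\|^2.$$

The same holds for $J^e$, since $p$ is even. The triangle inequality in (B1) now yields

$$\|1_e\partial_eP\phi\|^2\le4|\mathcal M|^2(2W)^b\|\phi-P\phi\|^2.$$

Let $Q$ retain those terms of the sign expansion that contain a bond erasable in $B$. It is an orthogonal projection, because erasability does not depend on signs. Since $\partial_e$ retains the terms containing $e$,

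$$\|QP\phi\|^2\le\sum_{e\in E(B)}\|1_e\partial_eP\phi\|^2\le\gamma^{-1}\|\phi-P\phi\|^2.$$

Consequently $A_B=(1+\gamma Q)^{1/2}P$ satisfies

$$\|A_B\phi\|^2=\|P\phi\|^2+\gamma\|QP\phi\|^2\le\|\phi\|^2\tag{B2}$$

for every admissible $\phi$.

We combine the blocks as in the tensorization of maximal correlation [17]. Let $B'$ be disjoint from $B$. No bond touching one block is internal to the other. Hence $A_{B'}$ forms finite linear combinations whose coefficients do not involve the variables of $B$, and it leaves the links of $B$ unchanged. It therefore preserves admissibility for $B$.

Apply (B2) successively to the finitely many blocks on which $F$ depends. Then average over the remaining initial spins, which cannot increase the norm. The result is

$$\sum_S(1+\gamma)^{N(S)/2}f_S\prod_{e\in S}\epsilon_e.$$

Its mean square is at most that of $F$, which is one. This proves (11).

## Appendix C: Paths must cross good cells

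The goodness of a cell depends only on variables within distance $C\ell$. There are at most $3^{dn}$ self-avoiding chains of $n$ touching cells starting at the origin. If half the cells of a chain are not good, at least $cn$ of those have mutually independent states. The probability that this happens for some chain is at most

$$3^{dn}\,2^n\,\delta^{cn}\le2^{-n}$$

when $\delta$ is small enough.

Take $n=\lfloor c|x|/\ell\rfloor$. Outside this exceptional event, every path from $0$ to $x$ visits at least $n/2$ good cells. Discard the boundedly many cells within distance $C\ell$ of $0$ or $x$. Each remaining cell contains a site where two bonds of the path meet. At least one of these bonds is not a frozen dimer, and so is erasable.

A block can serve only boundedly many cells. For every contributing $S$, one of the $k$ families therefore has $N(S)\ge cn-C$. On the exceptional event we use $\sum_Sf_S^2\le1$. Equations (7) and (11) give

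$$C_4(x,t)\le k(1+\gamma)^{C-cn}+2^{-n}.$$

Since $\gamma\le1$, this proves (12).

## Appendix D: The fcc lattice

*Geometry.* For each of the six bond directions $\mathbf a_1$, choose a primitive basis $\mathbf a_1,\mathbf a_2,\mathbf a_3$ of bond vectors at mutual angles of $60^\circ$. The strips

$$y_{2i}=y+i\mathbf a_1,\qquad y_{2i+1}=y+\mathbf a_2+i\mathbf a_1\qquad(i\in\mathbb Z),$$

with $y\in2\mathbb Z\mathbf a_2+\mathbb Z\mathbf a_3$, partition the lattice. Within a strip, $y_i$ is adjacent to $y_{i\pm1}$ and $y_{i\pm2}$.

Cut the strips into blocks of $4\ell$ consecutive sites, in two ways offset by $2\ell$ sites. This gives $k=12$ families, and every bond has the form $y_iy_{i+2}$ in some block.

Put $Z_i=\{y_i,\dots,y_{i+3}\}$. If $y_iy_{i+2}$ and $y_{i+1}y_{i+3}$ are frozen dimers, they seed a frame on $Z_i$. A frame on $Z_i$ advances to $Z_{i+1}$ in two steps:

- add $w=y_{i+4}$, with $(u,u',v,v')=(y_{i+2},y_i,y_{i+3},y_{i+1})$;
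- release $w=y_i$, with $(u,u',v,v')=(y_{i+1},y_{i+3},y_{i+2},y_{i+4})$.

It moves backward in the same way. In a calm block containing one such pair of seeds, every internal bond other than a frozen dimer is therefore erasable. The patterns used are supported on at most five consecutive sites. We may take $b=5$ and $|\mathcal M|\le C\ell$, so that

$$\ell/\gamma\le C\ell^4W^5.\tag{D1}$$

*Probabilities.* Choose $J_0$ with $\Pr(|J|\le J_0)\ge1/2$, and let

$$\rho=\Pr(|J|\ge K+DJ_0)>0.$$

A *standard dimer* has $|J|\ge K+DJ_0$, $K$-quiet ends, and adjacent couplings of magnitude at most $J_0$. It is a frozen dimer.

The two bonds required in $Z_i$ are both standard dimers with probability at least $c\rho^2$. These events are independent for indices spaced by eight. Hence

$$\Pr(\text{cell not good})\le C\ell^3\Big[e^{-c\rho^2\ell}+\Pr(|J|>M)+te^{-2M/T}\Big].$$

This is at most $\delta$ if $\ell=\lceil C\rho^{-3}\rceil$, with $C$ large, and if

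$$\Pr(|J|>M)+te^{-2M/T}\le c\ell^{-d},\tag{D2}$$

with $c$ small. For $2M\ge\Delta$ we have $te^{-2M/T}\le e^{-(2M-\Delta)/T_0}$. Thus $\ell$, $M$ and $W$ can be chosen as functions of $\Delta$ alone. Equation (12) gives the first bound in (5), with $L=C\ell/\gamma$.

*Explicit bounds.* Under (4), the quantities $\rho^{-1}$, $\ell$, $M$ and $W$ can all be bounded by $C\Delta^C$. Equation (D1) gives $L\le C\Delta^C$.

Under (3), $\ln\ell\le C\Delta^\kappa$. If $\ell>t$, the required bound already follows from (A1). If $\ell\le t$, then for $M\ge2\Delta$,

$$\ell^3te^{-2M/T}\le e^{-(2M-4\Delta)/T_0},\qquad
\ell^3\Pr(|J|>M)\le Ce^{C\Delta^\kappa-cM^\kappa}.$$

Thus $M=\lceil C'\Delta\rceil$ satisfies (D2) for a large constant $C'$. It follows that $W$ and $L$ are at most $\exp(C\Delta^\kappa)$.

## Appendix E: The hypercubic lattice

*Geometry.* Take as blocks the cubes made of $5^d$ cells. They form $k=5^d$ families, and each cell is central in one block. Let $b=(5\ell)^d$, and let $\mathcal M$ contain all patterns with at most $b$ nonzero entries.

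A *standard seed* means an isolated bond for integer couplings, and a standard dimer (Appendix D) for continuous couplings. Its probability is at least some $q>0$. In the integer case $q$ is a constant, since $p(0)>0$. In the continuous case we take $q=c\rho$.

Put $U_n=y+\{-n+1,\dots,n\}^d$. The outer neighbors of $U_n$ form $2d$ *faces*, and all these faces, for all $n$, are disjoint. Adapting Ref. [16], call $y$ a *nucleus* if:

- $U_{n_0}$ is tiled by standard seeds parallel to the first axis;
- every face of every $U_n$, $n\ge n_0$, contains a standard seed.

Suppose that a cell contains a nucleus, that the block centered on it is calm, and that $\ell\ge n_0$. Seed a frame on $U_{n_0}$ together with one seed in each face of $U_{n_0},\dots,U_\ell$.

Now enlarge the filled box one layer at a time, using $2d$ layers to pass from $U_n$ to $U_{n+1}$. Each new layer contains a seed, and we fill it outward from that seed. A new site $w$ has a neighbor $u$ in the box and a neighbor $v$ in the filled part of the layer. These belong to disjoint bonds, one in the box and one in the layer, so $w$ can be added.

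The frame eventually covers $U_{\ell+1}$. This cube lies in the block and contains every bond with an end in the cell. The cell is therefore good.

*Probabilities.* The tiling of $U_{n_0}$ has positive probability. It constrains each coupling and each site's noise separately, so these remain independent after conditioning on it. For a seed outside $U_{n_0}$, these constraints can only help.

A face of $U_n$ contains $\lfloor2n/3\rfloor$ bonds whose seed events are independent. Thus

$$\Pr(y\text{ is a nucleus}\mid\text{tiling})\ge1-2d\sum_{n\ge n_0}(1-q)^{\lfloor2n/3\rfloor}>0$$

for large $n_0$. By ergodicity, a cell contains a nucleus with probability at least $1-\delta/2$ once $\ell$ is large. Choosing $M$ by (D2) makes its block calm with probability at least $1-\delta/2$. The hypothesis of (12) follows.

For continuous couplings at fixed $\Delta$, the existence of a nucleus depends on $T$ and $t$ only through the set of $K$-quiet sites. It is an increasing event in that set. It therefore suffices to choose $n_0$ and $\ell$ for sites that are independently quiet with probability $1/2$. Then $\ell$, $M$ and $L=C\ell/\gamma$ depend on $\Delta$ alone.

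For integer couplings, the nucleus does not involve the noise or $\Delta$. Hence $\ell$, $b$ and $|\mathcal M|$ are constants, and $M=\lceil C\Delta\rceil$ satisfies (D2). Equations (11) and (12) give $L\le CW^C$. This is at most $\exp(C\Delta^\kappa)$ under (3) and $C\Delta^C$ under (4), which completes the proof of the theorem.
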